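\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\m}{\mathbf m}
\newcommand{\p}{\mathbf p}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Monomial ideals with linearly ordered base points]
{Complete monomial ideals \\ with linearly ordered base points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I$ be a finitely supported complete monomial ideal of a regular local ring
$(R,\m)$, and suppose that its base points are linearly ordered. A theorem of Heinzer,
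Kim and Toeniskoetter states that no negative exponent occurs in Lipman's factorization
of $I$ into special $*$-simple ideals, so that $I$ is special if it is $*$-simple.
We give a short proof that uses neither inverse transforms nor toric geometry, and in
which the special $*$-simple ideals are never computed. If $x$ and $y$ are the first
two distinct directions taken by the base points and $I$ has order $r$, we show that
the exponent of $\m$ is the largest integer $e$ such that $x^ey^{r-e}\in I$.
The ring is not required to contain a field.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout, $(R,\m)$ denotes a regular local ring and $d=\dim R\ge 2$. For $d=2$,
Zariski \cite[Appendix~5]{ZS} shows that complete ideals factor uniquely into simple
complete ideals. For arbitrary $d$, Lipman \cite{L} factors the finitely supported
complete ideals into special $*$-simple ideals, at the price of allowing negative
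exponents. Heinzer and Kim \cite[Question~3.2]{HK} ask whether negative exponents
disappear when the base points are linearly ordered. Heinzer, Kim and Toeniskoetter
\cite[Theorem~5.4 and Corollary~5.5]{HKT} prove that they do for monomial ideals of an
equicharacteristic ring. We give a simpler proof of their result in Theorem~\ref{main}
and Corollary~\ref{special}, valid in every regular local ring.

The proof in \cite{HKT} constructs the complete inverse transform of a monomial ideal,
computes its order, determines when this operation commutes with $*$-products, and
then lifts a factorization along the sequence of base points. Over an algebraically
closed field there is a second route, through the theory of toric clusters of Campillo,
Gonzalez-Sprinberg and Lejeune-Jalabert \cite{CGL}; see the survey
\cite[Section~2]{CGM}. There one characterizes the point bases of monomial ideals by
linear proximity inequalities, constructing a Newton polyhedron for each solution,
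and then finds the point bases of the special $*$-simple ideals.

Both routes pass through a description of the special $*$-simple ideals. We use
instead the fact that they are $*$-simple. The order valuations of the base points all
rank the variables in the same way, say with $x$ first and $y$ second. For an ideal $I$
of order $r$, let $e(I)$ be the largest $e$ with $x^ey^{r-e}\in I$. This nonnegative
integer is additive on $*$-products, and the common ranking shows that $I=\m(I:x)$ as
soon as $e(I)>0$. Hence $e$ vanishes on every $*$-simple factor other than $\m$, and so
$e(I)$ is the exponent of $\m$. The same argument at the other base points gives the
other exponents. Section~\ref{s3} contains the proof, and Section~\ref{s4} an example
and two by-products.

Our reference for integral closure is \cite{SH}. An ideal $I$ is {\bf complete} if it
equals its integral closure $\overline I$, and the {\bf $*$-product} of $I$ and $J$ is
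$I*J=\overline{IJ}$. A proper complete ideal is {\bf $*$-simple} if it is not the
$*$-product of two proper ideals. We write $\ord_R$ for the {\bf order valuation},
defined by the powers of $\m$. For a valuation $v$ that is nonnegative on $R$, the
least value of $v$ on $I$ is denoted $v(I)$; thus $v(I*J)=v(I)+v(J)$. The
{\bf order} of $I$ is $\ord_R(I)$.

\begin{definition}\label{transform}
Let $I$ be an ideal of $R$ that lies in no proper principal ideal, and let $T$ be a
regular local ring between $R$ and its field of fractions. Write $IT=aI^T$, where $a$
is a greatest common divisor in $T$ of the elements of $I$. Then $I^T$ is the
{\bf transform} and $\overline{I^T}$ the {\bf complete transform} of $I$ in $T$.
\end{definition}

\section{Preliminaries}\label{s2}

A {\bf local quadratic transform} of $R$ is a localization $T$ of $R[\m/x]$, where
$x\in\m\setminus\m^2$, at a prime ideal containing $\m$. For an $\m$-primary ideal $I$
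of order $r$ one then has $I^T=x^{-r}IT$. A regular local ring $T$ of dimension at
least two that is reached from $R$ by finitely many such steps, possibly none, is a
{\bf point infinitely near} to $R$, written $R\prec T$. The sequence of steps is
determined by $T$. Such a point is a {\bf base point} of $I$ if $I^T\ne T$, that is, if
$IT$ is not principal. An $\m$-primary ideal is {\bf finitely supported} if its set of
base points is finite.

We take the following from Lipman's paper. Items~3 and~4 define the factorization
whose signs are in question.

\begin{fact}\label{lipman}
Let $I$ be a finitely supported ideal of $R$.
\begin{enumerate}
\item Transforms are transitive along $R\prec A\prec T$ and commute with products.
Complete transforms are transitive and commute with $*$-products
\cite[Proposition~1.5]{L}.
\item If $T$ is a base point of $I$, then $\dim T=d$ and $I^T$ is primary for the
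maximal ideal of $T$ \cite[Proposition~1.21 and Corollary~1.22]{L}.
\item For $R\prec T$ with $\dim T=d$, exactly one complete $\m$-primary ideal $P_{RT}$
has a $*$-simple complete transform at every point $A$ with $R\prec A\prec T$ and has
no other base points. These ideals are called {\bf special $*$-simple}. One has
$P_{RR}=\m$, and $\overline{(P_{RT})^A}=P_{AT}$ for $R\prec A\prec T$
\cite[Proposition~2.1 and Corollary~2.2]{L}.
\item If $I$ is complete, there are unique integers $k_T$, almost all zero, with
\begin{equation}\label{fact}
I*\prod_{k_T<0}P_{RT}^{-k_T}~=~\prod_{k_T>0}P_{RT}^{k_T},
\end{equation}
where products and powers are $*$-products \cite[Theorem~2.5]{L}.
\end{enumerate}
\end{fact}

Only base points of $I$ occur in Equation~\ref{fact}. Otherwise take $T$ maximal among
the remaining points with $k_T\ne0$; on passing to complete transforms in $T$, one side
becomes $T$ and the other a positive power of its maximal ideal.

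\begin{definition}\label{monomial}
Fix a regular system of parameters of $R$, whose members are called {\bf variables}.
A {\bf monomial ideal} is an ideal generated by products of variables. For a variable
$x$, put $x_1=x$, and put $w_1=w/x$ for each variable $w\ne x$. These $d$ elements
generate a maximal ideal of $R[\m/x]$. The localization ${}^xR$ at that ideal, with
these elements as its variables, is the {\bf monomial quadratic transform} of $R$ in
the {\bf $x$-direction}. A sequence $R=R_0\subset\dots\subset R_n$ of such transforms
is a {\bf monomial sequence}. We write $w_i$ for the variable of $R_i$ that comes from
$w$, and we name every direction by the corresponding variable of $R$.
\end{definition}

\begin{remark}\label{points}
Every base point of a finitely supported monomial ideal $I$ is reached by a monomial
sequence, as noted in \cite[Section~4]{HKT}. Indeed, let $T$ be a base point that is a
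local quadratic transform of $R$. Then $T$ is a localization of $R[\m/x]$ for some
variable $x$, and $I^T$ is generated by products of the $d$ elements $x_1,w_1,\ldots$.
So $I^T$ lies in the ideal generated by those among them that are nonunits of $T$.
Since $I^T$ has height $d$ by Fact~\ref{lipman}, all of them are nonunits. Thus
$T={}^xR$ and $I^T$ is a monomial ideal, and the argument may be repeated.
\end{remark}

\section{Factorization along a monomial sequence}\label{s3}

\begin{setting}\label{setting}
Let $R=R_0\subset R_1\subset\dots\subset R_n$ be a monomial sequence, where $n\ge0$,
and put $v_i=\ord_{R_i}$ and $P_i=P_{RR_i}$. List the variables as $x,y,\ldots$ in the
order in which they first occur as directions, with those that never occur placed last
in any order. Let $\p$ be the ideal generated by the variables other than $x$.

Let $\C$ consist of $R$ and the complete $\m$-primary ideals whose base points are
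among $R_0,\ldots,R_n$. By Fact~\ref{lipman}, the set $\C$ contains $P_0,\ldots,P_n$
and is closed under $*$-products.
\end{setting}

\begin{lemma}\label{stable}
In Setting~\ref{setting}, let $I\in\C$ have order $r$, and let $f\in R$.
\begin{enumerate}
\item $f\in I$ if and only if $v_i(f)\ge v_i(I)$ for $0\le i\le n$.
\item If the variable $a$ precedes the variable $b$ and $af\in I$, then $bf\in I$.
\item $I$ is a monomial ideal, and $y^r\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $I\neq R$. For item~1, let $X$ be the regular scheme obtained from
$\Spec R$ by blowing up the points $R_0,\ldots,R_n$ in turn. Its prime divisors over
$\m$ are the exceptional divisors $E_i$, with valuations $v_i$. No base point of $I$
remains on $X$, so $I\mathcal O_X$ is invertible and equals
$\mathcal O_X(-\sum v_i(I)E_i)$. If $f$ satisfies the inequalities, it is therefore a
section of $I\mathcal O_X$. Every valuation overring $V$ of $R$ contains a local ring
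of $X$, so $f\in IV$. Hence $f\in\overline I=I$ by the valuative criterion
\cite[Section~6.8]{SH}. The converse is clear.

For item~2, it is enough by item~1 to show that $v_i(b/a)\ge0$ for each $i$. A step in
a direction other than $a$ and $b$ does not change the ratio $b_j/a_j$. If neither
direction occurs between $R_0$ and $R_i$, then $b/a=b_i/a_i$ has value $0$. Otherwise
the first of the two to occur is $a$, say at $R_j\subset R_{j+1}$ with $j<i$, and
$b/a=b_j/a_j=b_{j+1}\in R_i$.

For item~3, choose $c$ with $\m^c\subseteq I$. Expanding one degree at a time, we may
write any element of $I$, modulo $\m^c$, as a sum $g\in I$ of unit multiples of
distinct monomials $\alpha$. These are also distinct monomials in the variables of
$R_i$, so their leading forms in the associated graded ring of $R_i$ are linearly
independent. Thus $v_i(\alpha)\ge v_i(g)\ge v_i(I)$ for all $i$, and each $\alpha$ is
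in $I$ by item~1. So $I$ is a monomial ideal. Finally, ${}^yR$ is not one of the $R_i$,
so $\alpha/y^r$ is a unit of ${}^yR$ for some monomial $\alpha\in I$. This forces
$\alpha=y^r$.
\end{proof}

Item~3 allows us to make the following definition.

\begin{definition}\label{e}
For $I\in\C$ of order $r$, let $e(I)$ be the largest integer $e$ with $0\le e\le r$
such that $x^ey^{r-e}\in I$.
\end{definition}

\begin{proposition}\label{key}
In Setting~\ref{setting}, let $I,J\in\C$.
\begin{enumerate}
\item $e(I*J)=e(I)+e(J)$.
\item If $e(I)>0$, then $I=\m\,(I:x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For item~1, fix $N>\ord_R(I*J)$. Let $u$ be the order valuation of the point reached
from $R$ by one step in the $x$-direction and then $N-1$ steps in the $y$-direction.
We have
$$
u(x)=N,\qquad u(y)=N+1,\qquad u(w)=2N\quad\text{for every other variable } w.
$$
Let $K\in\C$ have order $r<N$. The monomial $x^ey^{r-e}$ has value
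$(N+1)r-e<N(r+1)$, while a monomial of degree at least $r$ that is not of this form
has value at least $N(r+1)$. Item~3 of Lemma~\ref{stable} therefore gives
$$
e(K)~=~(N+1)\ord_R(K)-u(K).
$$
This applies to $I$, $J$ and $I*J$, and its right side is additive on $*$-products.

For item~2, let $r=\ord_R(I)$. Item~2 of Lemma~\ref{stable} gives
$\m(I:x)\subseteq I$. It also lets us replace all the factors of
$x^{e(I)}y^{r-e(I)}$, except for one $x$, by arbitrary variables from $\p$. Thus
$\p^{r-1}\subseteq I:x$. A monomial of $I$ lies in $x(I:x)$ if it is divisible by $x$,
and in $\p^r\subseteq\p(I:x)$ if it is not. Hence $I\subseteq\m(I:x)$.
\end{proof}

\begin{theorem}\label{main}
Let $R=R_0\subset\dots\subset R_n$ be a monomial sequence, and let $I$ be a complete
$\m$-primary ideal whose base points are among the $R_i$. Then all the exponents
$k_i=k_{R_i}$ in Lipman's factorization of $I$ are nonnegative, so that
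$$
I~=~P_0^{k_0}*P_1^{k_1}*\dots*P_n^{k_n}.
$$
More precisely, $k_i=e\big(\overline{I^{R_i}}\big)$, where $e$ is formed with respect
to the sequence $R_i\subset\dots\subset R_n$.
\end{theorem}

\begin{proof}
We have $e(P_0)=e(\m)=1$. For $j\ge1$ the ideal $P_j$ is $*$-simple and different from
$\m$, so $e(P_j)=0$ by item~2 of Proposition~\ref{key}. Applying the additive function
$e$ to Equation~\ref{fact} gives $k_0=e(I)\ge0$.

By Fact~\ref{lipman}, the complete transform of Equation~\ref{fact} in $R_i$ is
$$
\overline{I^{R_i}}*\prod_{j\ge i,\ k_j<0}P_{R_iR_j}^{-k_j}
~=~\prod_{j\ge i,\ k_j>0}P_{R_iR_j}^{k_j},
$$
and all the ideals here belong to the set $\C$ of the sequence
$R_i\subset\dots\subset R_n$. The first paragraph, applied to that sequence, gives
$k_i=e\big(\overline{I^{R_i}}\big)\ge0$.
\end{proof}

\begin{corollary}\label{special}
Let $I$ be a finitely supported complete monomial ideal whose base points are linearly
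ordered. Then $I$ is a $*$-product of special $*$-simple ideals. In particular, if $I$
is $*$-simple, then it is special.
\end{corollary}

\begin{proof}
By Remark~\ref{points}, the sequence from $R$ to the largest base point of $I$ is
monomial. It contains every base point, so Theorem~\ref{main} applies. If $I$ is
$*$-simple, the product has only one factor.
\end{proof}

\begin{remark}\label{credit}
Several ingredients above have antecedents. Item~1 of Lemma~\ref{stable} is standard;
compare \cite[Proposition~1.10]{L} and \cite[Section~2.2]{CGM}. The case $a=x$ of
item~2 is the familiar property of contracted ideals recorded in
\cite[Proposition~3.10]{HKT}, and item~3 has counterparts in
\cite[Remarks~4.7 and~5.2]{HKT}. Items~2 and~3 show that $I$ is what is usually called
a strongly stable ideal. Detecting a factor $\m$ from the elements of least order is
Zariski's idea in dimension two \cite[Appendix~5]{ZS}; Conca, De Negri and Rossi
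\cite{CDR} extend his factorization of contracted ideals to a class of homogeneous
ideals in more variables. In the toric theory, $k_0$ appears as the difference of the
two sides of a linear proximity inequality \cite[Section~2]{CGM}. What the present
proof adds is the use of stability, together with $*$-simplicity, to identify $k_0$
without constructing any ideal with prescribed transform or point basis.
\end{remark}

\section{An example and two consequences}\label{s4}

Example~\ref{branch} shows where the argument needs the base points to be linearly
ordered.

\begin{example}\label{branch}
Let $d=3$ and $\m=(x,y,z)R$. Let $R_1={}^xR$, and let $R_2$ and $R_2'$ be the monomial
quadratic transforms of $R_1$ in the $y$-direction and the $z$-direction. By
\cite[Example~4.18]{HKT},
$$
P_{RR_2}=(x^3,\,x^2y,\,xz,\,y^2,\,yz,\,z^2)R,\qquad
P_{RR_2'}=(x^3,\,x^2z,\,xy,\,y^2,\,yz,\,z^2)R,
$$
and $P_{RR_2}*P_{RR_2'}=\m*K$ for a complete ideal $K$, in whose factorization $\m$
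has exponent $-1$. The values of $x,y,z$ are $2,3,4$ under $\ord_{R_2}$ and $2,4,3$
under $\ord_{R_2'}$, so there is no common ranking of the variables. For the sequence
ending at $R_2$ we have $e(P_{RR_2})=0$, because $xy\notin P_{RR_2}$. On the other
branch, $P_{RR_2'}$ contains $xy$ but not $xz$, and $\m$ does not split off.
\end{example}

The completeness of $\m I$ for finitely supported ideals is studied by D'Cruz
\cite{D}, and \cite[Question~5.16]{HKT} asks about it for monomial ideals. When the
base points are linearly ordered, it follows at once from Proposition~\ref{key}.

\begin{corollary}\label{mI}
In Setting~\ref{setting}, the ideal $\m I$ is complete for every $I\in\C$.
\end{corollary}

\begin{proof}
Put $K=\m*I$. Then $e(K)=1+e(I)>0$, so $K=\m(K:x)$. The proof of item~2 of
Lemma~\ref{stable} shows that $v_i(x)=v_i(\m)$ for all $i$, so $K:x=I$ by item~1 of
that lemma.
\end{proof}

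The decomposition used in the proof of Proposition~\ref{key} also recovers the formula
of \cite[Theorem~4.10]{HKT} for the minimal number of generators $\mu(I)$, with no
monomial hypothesis. The length count is the one customary for $\m$-full ideals,
cf.\ \cite[Section~14.1]{SH}.

\begin{proposition}\label{mu}
With $x$ and $\p$ as in Setting~\ref{setting}, let $I$ be an $\m$-primary ideal of
order $r$ that contains $\p^r$ and is contracted from $R[\m/x]$. Then
$\mu(I)=\binom{d+r-1}{r}$.
\end{proposition}

\begin{proof}
From $\p^r\subseteq I\subseteq\p^r+xR$ we get $I=\p^r+x(I:x)$. Since $I$ is contracted,
$\p(I:x)\subseteq I$, and hence $\m I=xI+\p^{r+1}$. The element $x$ is a nonzerodivisor
on $A=R/\p^{r+1}$. Writing $\ell$ for length, we obtain
$$
\ell(R/\m I)~=~\ell(A/xA)+\ell(xA/xIA)~=~\ell(A/xA)+\ell(R/I).
$$
Thus $\mu(I)=\ell(A/xA)$, which is the number of monomials of degree at most $r$ in
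$d-1$ variables.
\end{proof}

\end{document}
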